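# A direct proof of Duquesne's theorem on conditioned Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duquesne proved that the height and contour processes of a size-conditioned Galton–Watson tree, with offspring law in a stable domain of attraction, converge to the normalized excursion of the stable height process. His proof and Kortchemski's simplification both start from the Duquesne–Le Gall limit theorem for unconditioned forests. We give a short proof that uses no limit theorem for trees, forests or branching processes. One elementary lemma on a reflected random walk shows that the height converges at a typical time and that it cannot rise quickly. These two facts force uniform convergence.

## 1. Introduction

### The theorem

Let $\mu$ be a probability measure on $\{0,1,2,\dots\}$ with mean at most $1$ and $\gcd\{k\ge1:\mu(k)>0\}=1$. Let $\xi_1,\xi_2,\dots$ be i.i.d. with $P(\xi_1=k)=\mu(k+1)$, and put $W_n=\xi_1+\dots+\xi_n$. Fix $\alpha\in(1,2]$, and let $X$ be the Lévy process without negative jumps such that $E e^{-\lambda X_t}=e^{t\lambda^\alpha}$. Assume that, for some positive $a_n\uparrow\infty$,

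$$W_n/a_n\longrightarrow X_1\quad\text{in distribution.}\tag{H}$$

Put $b_n=n/a_n$.

For large $n$, let $T_n$ be a $\mu$-Galton–Watson tree conditioned to have $n$ vertices. Number its vertices $0,\dots,n-1$ in lexicographic order. Let $H_k$ be the height of vertex $k$, and set $H_n=0$. Let $(C_t)_{0\le t\le 2n}$ be the contour process, set to $0$ on $[2n-2,2n]$. Let $x_{k+1}+1$ be the number of children of vertex $k$, and let $S_k=x_1+\dots+x_k$ be the Łukasiewicz path. For $t\in[0,1]$ define

$$e_n(t)=\frac{S_{\lfloor nt\rfloor}}{a_n},\qquad h_n(t)=\frac{H_{\lfloor nt\rfloor}}{b_n},\qquad c_n(t)=\frac{C_{2nt}}{b_n}.$$

Let $\mathbf e=X^{exc}$ be the normalized excursion of $X$ above its infimum. For a càdlàg path $f$, put

$$\Phi_\varepsilon f(t)=\frac1\varepsilon\int_0^t \mathbf 1\Big\{f(s)-\inf_{[s,t]}f<\varepsilon\Big\}\,ds .$$

The normalized excursion $\mathbf h=H^{exc}$ of the height process is the continuous process, vanishing at $0$ and $1$, such that for each $t$

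$$\Phi_\varepsilon\mathbf e(t)\longrightarrow \mathbf h(t)\quad\text{in probability as }\varepsilon\downarrow0. \tag{1}$$

This is the standard description of the limit; see [6, Ch. 1], [7, §1.1] and the remark at the end of the paper. For $\alpha=2$, both $\mathbf h$ and $\mathbf e$ equal $\sqrt2$ times the normalized Brownian excursion.

**Theorem** (Duquesne [5, Theorem 3.1]). *Under* (H), *$(e_n,h_n,c_n)\to(\mathbf e,\mathbf h,\mathbf h)$ in distribution in $D([0,1],\mathbb R)^3$, for the Skorokhod topology.*

### Earlier proofs

Aldous [1] proved the finite-variance case. Other proofs of that case are due to Marckert and Mokkadem [14], under an exponential moment assumption, and to Le Gall [12].

Duquesne [5] deduced the general case from the Duquesne–Le Gall theorem on the height process of an unconditioned forest [6, Ch. 2]. He constructs a height process and a correction process for the stable bridge, proves Vervaat identities for them, and proves their joint convergence.

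The simplest proof of the full theorem that I know is Kortchemski's [11]. It also starts from the Duquesne–Le Gall theorem, in its version for trees with at least $n$ vertices. It then uses a discrete absolute continuity relation, uniform estimates for first passage times, a second absolute continuity relation under Itô's measure, and time reversal of the contour.

Haas and Miermont [8], under extra assumptions on $\mu$, and Goldschmidt and Hill [7], for $\alpha<2$, give other proofs of the weaker statement that $T_n$ converges as a measured metric space.

### What is new

The contribution is the proof. It removes both the forest theorem, on which [5] and [11] rest, and the work of transferring that theorem to $T_n$. There are two main points.

1. It suffices to prove convergence at one uniform time and to bound the *upward* increments of the height. Upward increments are dominated by a subadditive function of the steps in between. Downward increments are never estimated, and the endpoint $t=1$ needs no separate argument for the height.
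2. Both required estimates follow from one observation: a reflected walk that is close to $0$ has a good chance of hitting $0$ soon (Lemma 3).

Several ingredients have precedents. The passage to bridges in Section 3 is classical and is used in [10] and [5]. Reading heights as ladder counts is due to Le Gall and Le Jan [13], and laws of large numbers over ladder cycles are used in [14] and [6]. Lemma 3(b) is a discrete analogue of [6, Lemma 1.1.3]. Hölder estimates for height processes, related to Step 2 below, appear in [6, Theorem 1.4.4] and in Marzouk [15]. Step 3 adapts Pólya's argument for monotone functions, and Step 4 is the usual comparison from [5]. Beyond the definition of $\mathbf h$ and textbook probability, we assume only the facts in the next section.

## 2. Classical facts

**(F1) Coding** [13; 16, Ch. 6]. The vector $(x_1,\dots,x_n)$ determines $T_n$. It has the law of $(\xi_1,\dots,\xi_n)$ given that $W$ first hits $-1$ at time $n$. For $0\le k\le n$,

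$$H_k=\#\Big\{0\le j<k:\ S_j=\min_{[j,k]}S\Big\}.$$

The cycle lemma states that, if $n$ integers $\ge-1$ sum to $-1$, then exactly one of their $n$ cyclic shifts has partial sums that first hit $-1$ at time $n$.

**(F2) Random walk limits** [4, §§8.3–8.4; 9, Ch. VII]. Under (H), the sequence $(a_n)$ is regularly varying with index $1/\alpha$, and $W_{\lfloor n\cdot\rfloor}/a_n\to X$ in distribution in the Skorokhod space. In particular $a_n=o(n)$, which forces $E\xi_1=0$. Hence $W$ oscillates and $\mu(0)>0$, so $\xi_1$ has span $1$. Gnedenko's local limit theorem gives

$$\sup_{j\in\mathbb Z}\big|a_nP(W_n=j)-\varphi_1(j/a_n)\big|\to0 .$$

Here $\varphi_t$ is the density of $X_t$. It is positive, continuous and vanishes at infinity.

**(F3) Vervaat transform** [3, Théorème 4]. The stable bridge $B$ is the càdlàg process on $[0,1]$ with $B(1-)=B(1)=0$ whose law on $[0,\theta]$, for each $\theta<1$, has density $\varphi_{1-\theta}(-X_\theta)/\varphi_1(0)$ with respect to that of $X$. Almost surely $B$ reaches its infimum, as a value or a left limit, at a unique time $g$, and is continuous there. If $B$ is extended periodically, then $(B(g+t)-B(g))_{0\le t\le1}$ has the law of $\mathbf e$.

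Fact (F3), which is used in [5] but not in [11], concerns only the Lévy process.

Below, $K$ denotes a constant that may change from line to line. It depends only on $\mu$, $(a_n)$ and its subscripts.

## 3. Rotating the tree

Extend $(x_i)$ to $i\in\mathbb Z$ with period $n$, and extend $S$ by $S_i-S_{i-1}=x_i$. Let $U$ be uniform on $\{0,\dots,n-1\}$ and independent of $T_n$. By (F1),

$$(x_{U+1},\dots,x_{U+n})\ \text{ has the law of }\ (\xi_1,\dots,\xi_n)\text{ given }W_n=-1 .$$

Indeed, each sequence $y$ with sum $-1$ arises from exactly one pair $(x,U)$, whose probability is proportional to $\prod_i P(\xi_1=y_i)$. In particular this vector is exchangeable.

**Lemma 1.** *Let $0<\theta<1$. For large $n$, all $k\le\theta n$, all $i\in\mathbb Z$ and all functions $F\ge0$,*

$$E\,F(x_{U+i},x_{U+i-1},\dots,x_{U+i-k+1})\le K_\theta\,E\,F(\xi_1,\dots,\xi_k).$$

*Proof.* We may take $k=\lfloor\theta n\rfloor$. By exchangeability we may replace the vector on the left by $(x_{U+1},\dots,x_{U+k})$. By (F2), the density of its law with respect to that of $(\xi_1,\dots,\xi_k)$, at a sequence with sum $w$, is

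$$\frac{P(W_{n-k}=-1-w)}{P(W_n=-1)}=\frac{\varphi_{1-\theta}(-w/a_n)}{\varphi_1(0)}+o(1),\tag{2}$$

uniformly in $w$. This is bounded. ∎

**Lemma 2.** *$e_n\to\mathbf e$ in distribution.*

*Proof.* Put $B_n(t)=(S_{U+\lfloor nt\rfloor}-S_U)/a_n$. By (2) and (F2), $B_n(\cdot\wedge\theta)\to B(\cdot\wedge\theta)$ in distribution for each $\theta<1$. By exchangeability, for large $n$, the variable $\sup_{[\theta,1]}|B_n-B_n(\theta)|$ is stochastically at most $\sup_{[0,2(1-\theta)]}|B_n|$. The latter tends to $0$ in probability as $n\to\infty$ and then $\theta\uparrow1$. Hence $B_n\to B$ in distribution on $[0,1]$, by [2, Theorem 3.2].

By Skorokhod's representation theorem, assume that this convergence is almost sure. It extends to $[0,2]$, because $B_n(1+t)=B_n(t)-1/a_n$. On $[0,1]$, the path $B_n$ is minimal at $g_n=1-U/n$. Since $g$ is unique, $g_n\to g$. As $B$ is continuous at $g$ and at $g+1$, we get

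$$e_n=B_n(g_n+\cdot)-B_n(g_n)\longrightarrow B(g+\cdot)-B(g)$$

in $D([0,1],\mathbb R)$. Now apply (F3). ∎

## 4. The reflected walk

The *chain driven by* a sequence $y_1,y_2,\dots$ is defined by $R_0=0$ and $R_j=(R_{j-1}-y_j)^+$. Put

$$L_k=\#\{0\le j\le k:R_j=0\},\qquad N_k^m=\#\{0\le j\le k:R_j<m\}.$$

The link with the tree is immediate by induction on $j$. For every $k\in\mathbb Z$,

$$\Big(S_{k-j}-\min_{[k-j,k]}S\Big)_{j\ge0}\ \text{ is the chain driven by }x_k,x_{k-1},\dots\tag{3}$$

**Lemma 3.** *For the chain driven by $\xi_1,\xi_2,\dots$, the following hold.*

*(a) $\|L_k\|_p\le K_p\,b_k$ for all integers $k,p\ge1$.*

*(b) For $\varepsilon,\eta>0$ and $m=\lceil\varepsilon a_n\rceil$,*

$$\limsup_{n\to\infty}P\Big(\max_{k\le n}\big|L_k-N_k^m/m\big|>\eta b_n\Big)\le K\varepsilon^{\alpha-1}/\eta^2 .$$

*Proof.* First fix any integers $\ell,m\ge1$ such that $q:=P(W_\ell\ge m)>0$. Let $0=\sigma_0<\sigma_1<\cdots$ be the zeros of $R$. There are infinitely many because $W$ oscillates, and they cut $R$ into i.i.d. cycles. Let

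$$V_i=\#\{j\in[\sigma_{i-1},\sigma_i):R_j<m\}.$$

*The mean of $V_1$.* For $v\ge0$, reversing the order of the first $j$ steps gives

$$P(j<\sigma_1,\,R_j=v)=P(W_1,\dots,W_j<0,\ W_j=-v)=P(W_0,\dots,W_{j-1}>-v,\ W_j=-v).$$

The right side sums to $1$ over $j\ge0$, because $W$ oscillates and its steps are at least $-1$. Summing over $0\le v<m$ gives $EV_1=m$.

*The second moment of $V_1$.* Let $Z_j$ count the times $i\ge j$ with $R_i<m$ that precede the first zero of $R$ in $(j,\infty)$. Whenever $R_i<m$, the next $\ell$ steps have sum at least $m$ with probability $q$, and in that case $R$ has a zero in $(i,i+\ell]$. Applying this at the counted times of ranks $1,\ell+1,2\ell+1,\dots$ gives $P(Z_j>r\ell\mid R_0,\dots,R_j)\le(1-q)^r$. Thus

$$E[Z_j\mid R_0,\dots,R_j]\le \ell/q .$$

Since $V_1^2\le2\sum_{j\ge0}\mathbf 1\{j<\sigma_1,R_j<m\}\,Z_j$, we obtain

$$EV_1^2\le 2m\ell/q. \tag{4}$$

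*Proof of (a).* The variable $L_k=\min\{i:\sigma_i>k\}$ is a bounded stopping time for the sequence of cycles, and $V_1+\dots+V_{L_k}\le k+Z_k$. Wald's identity gives

$$m\,EL_k\le k+\ell/q .$$

Take $\ell=k$ and $m=\lceil a_k\rceil$. Then $q\to q_0:=P(X_1\ge1)>0$. So $EL_k\le Kb_k$ for large $k$, and hence for all $k\ge1$. By the Markov property,

$$EL_k^p\le p!\sum_{0\le j_1\le\dots\le j_p\le k}P(R_{j_1}=\dots=R_{j_p}=0)\le p!\,(EL_k)^p .$$

*Proof of (b).* Take $m=\lceil\varepsilon a_n\rceil$ and $\ell=\lceil\varepsilon^\alpha n\rceil$. Then $a_\ell\sim\varepsilon a_n$, so again $q\to q_0$. The random walk $M_r=\sum_{i\le r}(V_i/m-1)$ is centred. By (4), the variance of its steps is at most

$$\frac{2\ell}{qm}\sim\frac{2}{q_0}\,\varepsilon^{\alpha-1}b_n .$$

Since $\sum_{i<L_k}V_i\le N_k^m\le\sum_{i\le L_k}V_i$, we have

$$\max_{k\le n}|L_k-N_k^m/m|\le1+\max_{r\le L_n}|M_r| .$$

Doob's inequality for the martingale $(M_{r\wedge L_n})_r$ gives

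$$P\Big(\max_{r\le L_n}|M_r|>z\Big)\le\frac{EM_{L_n}^2}{z^2}\le\frac{2\ell}{qm}\cdot\frac{EL_n}{z^2}.$$

Take $z=\eta b_n-1$, and use (a) and $b_n\to\infty$. ∎

## 5. Proof of the theorem

By Lemma 2 and Skorokhod's representation theorem, we may assume that $e_n\to\mathbf e$ almost surely. The tree $T_n$ is a function of $e_n$, and $\mathbf h$ is a function of $\mathbf e$. We show that $h_n$ and $c_n$ then converge to $\mathbf h$ uniformly, in probability.

Let $\tau$ be uniform on $[0,1)$ and independent of everything else, and take $U=\lfloor n\tau\rfloor$.

### Step 1. Convergence at a uniform time

We prove that

$$h_n(\tau)\to\mathbf h(\tau)\quad\text{in probability.}\tag{5}$$

Fix $\varepsilon>0$ and put $m=\lceil\varepsilon a_n\rceil$. Consider the chain driven by $x_U,x_{U-1},\dots$. By (F1) and (3),

$$h_n(\tau)=\frac{L_U-1}{b_n},\qquad \Big|\Phi_\varepsilon e_n(\tau)-\frac{N_U^m}{\varepsilon n}\Big|\le\frac1{\varepsilon n}.$$

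As $mb_n\sim\varepsilon n$ and $N^m_U\le n$, it follows that

$$h_n(\tau)-\Phi_\varepsilon e_n(\tau)=\frac{L_U-N_U^m/m}{b_n}+o(1),$$

with a deterministic bound on the error term.

On the event $\{\tau\le\theta\}$, bound $|L_U-N^m_U/m|$ by $\max_{k\le\theta n}|L_k-N_k^m/m|$. This maximum depends only on the first $\lfloor\theta n\rfloor$ driving steps. Lemmas 1 and 3(b) therefore give, for all $\eta>0$ and $\theta<1$,

$$\limsup_n P\big(|h_n(\tau)-\Phi_\varepsilon e_n(\tau)|>2\eta\big)\le1-\theta+K_\theta\,\varepsilon^{\alpha-1}/\eta^2 .\tag{6}$$

If $s<t$ are continuity points of $\mathbf e$, Skorokhod convergence gives

$$e_n(s)-\inf_{[s,t]}e_n\longrightarrow\mathbf e(s)-\inf_{[s,t]}\mathbf e .$$

For all $\varepsilon$ outside a countable set, the right side differs from $\varepsilon$ almost everywhere for $P\otimes ds\otimes dt$. For such $\varepsilon$, dominated convergence gives $\Phi_\varepsilon e_n(\tau)\to\Phi_\varepsilon\mathbf e(\tau)$ almost surely. Combining this with (6),

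$$\limsup_nP\big(|h_n(\tau)-\mathbf h(\tau)|>4\eta\big)\le1-\theta+K_\theta\,\varepsilon^{\alpha-1}/\eta^2+P\big(|\Phi_\varepsilon\mathbf e(\tau)-\mathbf h(\tau)|>\eta\big).$$

Let $\varepsilon\downarrow0$, using (1), and then let $\theta\uparrow1$. This proves (5).

### Step 2. The height cannot rise quickly

For $0<\delta\le1/2$, let

$$\rho_n(\delta)=b_n^{-1}\max\{H_j-H_i:\ 0\le i\le j\le n,\ j-i\le\delta n\}.$$

Fix an integer $p$ and a real $\gamma$ with $0<1/p<\gamma<1-1/\alpha$. We prove that, for large $n$,

$$\|\rho_n(\delta)\|_p\le K_{p,\gamma}\,\delta^{\gamma-1/p}.\tag{7}$$

For integers $i\le j$, put

$$A(i,j)=\#\Big\{i\le u<j:\ S_u=\min_{[u,j]}S\Big\}.$$

Clearly $A(i,k)\le A(i,j)+A(j,k)$ for $i\le j\le k$. Since $H_j=A(0,j)$, this gives $H_j-H_i\le A(i,j)$.

Call an interval $[U+i2^r,\,U+(i+1)2^r]$, with $i\in\mathbb Z$ and $r\ge0$, a *block*. By (3), the value of $A$ on a block of length $k$ is $L_k-1$, for the chain driven by the $k$ steps of the block read backwards. If $k\le n/2$, Lemmas 1 and 3(a) bound its $L^p$ norm by

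$$K_p\,b_k\le K_{p,\gamma}\,b_n(k/n)^\gamma .$$

The last inequality is Potter's bound [4, Theorem 1.5.6], since $(b_n)$ is regularly varying with index $1-1/\alpha>\gamma$.

Let $A_r^*$ be the largest value of $A$ on a block of length $2^r$ contained in $[U-n,U+n]$. There are at most $2n/2^r$ such blocks, so for $2^r\le n/2$,

$$\|A_r^*\|_p\le K_{p,\gamma}\,b_n\,(2^r/n)^{\gamma-1/p}.$$

Every integer interval $[i,j]\subset[0,n]$ is tiled by the maximal blocks it contains, and there are at most two of these of each length. By subadditivity,

$$b_n\rho_n(\delta)\le2\sum_{r:\,2^r\le\delta n}A_r^* .$$

Summing the geometric series proves (7).

### Step 3. Uniform convergence of the height process

Extend $h_n$ and $\mathbf h$ by $0$ outside $[0,1]$. Both vanish at $0$ and $1$. Let $\omega$ be the modulus of continuity of $\mathbf h$. Fix $\eta>0$ and $0<\delta\le1/4$, and let $n\ge1/\delta$.

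Call $t\in\mathbb R$ *bad* if $|h_n(t)-\mathbf h(t)|>\eta$. By (5), the expected Lebesgue measure of the bad set tends to $0$. So, with probability tending to $1$, this measure is less than $\delta$. In that case, for every $t$ there are times $s\in[t-\delta,t]$ and $u\in[t,t+\delta]$ that are not bad. By the definition of $\rho_n$,

$$h_n(u)-\rho_n(2\delta)\le h_n(t)\le h_n(s)+\rho_n(2\delta).$$

Both $h_n(s)$ and $h_n(u)$ are within $\eta+\omega(\delta)$ of $\mathbf h(t)$. Hence, with probability tending to $1$,

$$\sup_t|h_n(t)-\mathbf h(t)|\le\eta+\omega(\delta)+\rho_n(2\delta).$$

Since $\eta$ and $\delta$ are arbitrary, (7) and the continuity of $\mathbf h$ show that $\sup|h_n-\mathbf h|\to0$ in probability.

### Step 4. The contour process

Put $t_k=2k-H_k$ for $0\le k\le n$. For $k<n$, the contour first reaches vertex $k$ at time $t_k$, having made $k$ steps up and $k-H_k$ steps down. On $[t_k,t_{k+1}]$ it descends from $H_k$ to $H_{k+1}-1$ and then climbs one step. For $k=n-1$ it instead descends to $0$ and stays there. So, whenever $2nt\in[t_k,t_{k+1}]$,

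$$h_n\Big(\frac{k+1}n\Big)-\frac1{b_n}\le c_n(t)\le h_n\Big(\frac kn\Big)+\frac1{b_n}.$$

Both $k/n$ and $(k+1)/n$ lie within

$$\delta_n=\frac{1+\max_jH_j}{n}=\frac1n+\frac{\sup h_n}{a_n}$$

of $t$, and $\delta_n\to0$ in probability by Step 3. Therefore

$$\sup|c_n-\mathbf h|\le\sup|h_n-\mathbf h|+\omega(\delta_n)+1/b_n\longrightarrow0$$

in probability. The theorem is proved. ∎

**Remark on the definition of the limit.** In [5], the continuous height $H_t$ is introduced as the local time at the supremum of $X$ reversed at time $t$, and $H^{exc}$ is an excursion of $H$ rescaled to unit length. This is the process $\mathbf h$ used above. With the normalization of [5], $H_t=\lim_{\varepsilon\downarrow0}\Phi_\varepsilon X(t)$ in measure, both under $P$ and under Itô's measure [6, Lemma 1.1.3 and §1.2]. This formula is also the definition taken in [11] for $\alpha<2$.

The form of (1) used in Step 1 follows directly by scaling. Put $u(\varepsilon)=E\big[|\Phi_\varepsilon\mathbf e(\tau)-\mathbf h(\tau)|\wedge1\big]$. Rescaling an excursion conditioned to have length $\zeta\in(1,2)$ gives $E\,u(\varepsilon\zeta^{-1/\alpha})\to0$. Since $\zeta$ has a density, $u$ tends to $0$ along some sequence $\varepsilon\downarrow0$ that avoids any prescribed countable set.
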